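\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref,enumitem}
\setlist[enumerate]{itemsep=0pt,parsep=0pt,label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\Qp{\mathbb{Q}_p}
\def\OK{\mathcal{O}_K}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\tP{\widetilde{\mathcal{P}}}
\def\tD{\widetilde{D}_0}
\def\fm{\mathfrak{m}}
\def\rhobar{\overline{\rho}}
\def\Jr{J_{\rhobar}}
\def\e{\mathbf{e}}
\def\A{\mathsf{A}}
\def\eps{\varepsilon}
\def\x{^{\times}}
\def\inv{^{-1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
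\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}

\title{Rigidity of Diamond diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\neq\Qp$ be an unramified $p$-adic field. Breuil and Pa\v{s}k\={u}nas attached to a generic two-dimensional mod $p$ representation of $\Gal(\overline{K}/K)$ a family of Diamond diagrams, which in general has many more parameters than the Galois representation. We show that the surplus parameters are obstructed for a purely local reason. Let $\pi$ be any smooth representation of $\GL_2(K)$ with the same $\fm_{K_1}^2$-torsion and the same graded Iwahori module as a representation occurring in mod $p$ cohomology. We prove that the constants of its diagram satisfy explicit quadratic equations, whose indecomposable solutions of multiplicity one are exactly those coming from Galois representations. In particular, outside the split case, such a $\pi$ of multiplicity one has the diagram and the $(\varphi,\OK\x)$-module of a Galois representation, even if it is not of global origin.
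\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime number, let $K$ be the unramified extension of $\Qp$ of degree $f\geq2$, and put $q=p^f$. Coefficients are taken in a finite field $\FF$ of characteristic $p$, which we enlarge whenever necessary. We fix a continuous representation $\rhobar:\Gal(\overline{K}/K)\to\GL_2(\FF)$. After a twist, we assume that the character $\det\rhobar$ of $K\x$ is trivial on $p$ and that
\begin{equation}\label{eq:rho}
\rhobar|_{I_K}\cong\begin{pmatrix}\omega_f^{h}&*\\0&1\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}\omega_{2f}^{h}&0\\0&\omega_{2f}^{qh}\end{pmatrix},\qquad h=\sum_{j=0}^{f-1}(r_j+1)p^j .
\end{equation}
We call $\rhobar$ \emph{$n$-generic} if $n\leq r_j\leq p-3-n$ for all $j$, except that we ask for $n+1\leq r_0\leq p-2-n$ when $\rhobar$ is irreducible. In this introduction $\rhobar$ is $\max\{12,2f+1\}$-generic.

Let $K_1=1+p\mathrm{M}_2(\OK)$, let $I_1$ be the pro-$p$ Iwahori subgroup, and let $\Pi=\smat{0&1\\p&0}$. All representations of $\GL_2(K)$ are assumed to have a central character which is trivial on $p$. The \emph{diagram} $\cD(\pi)$ of a smooth representation $\pi$ is the inclusion $\pi^{I_1}\hookrightarrow\pi^{K_1}$, with the action of $\Pi$ on the source and of $\GL_2(\OK)$ on the target.

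From the set $W(\rhobar)$ of Serre weights of $\rhobar$, Breuil and Pa\v{s}k\={u}nas \cite{BP12} built a representation $D_0(\rhobar)$ of $\GL_2(\FF_q)$. A \emph{Diamond diagram} is obtained by choosing an action of $\Pi$ on $D_0(\rhobar)^{I_1}$, and each choice embeds in an admissible representation with the expected socle. There are far too many choices. When $\rhobar$ is irreducible they depend on $\frac{1}{2}(3^f+1)-2^f$ parameters, whereas $\rhobar$ is determined by its Serre weights and its determinant. This surplus is the first obstacle to a mod $p$ Langlands correspondence for $\GL_2(K)$.

The correct parameters have so far been selected by global means. Let $\pi$ be a Hecke eigenspace attached to a globalization of $\rhobar^\vee$ in the mod $p$ cohomology of a tower of Shimura curves. Under the usual Taylor--Wiles hypotheses, there is an integer $r\geq1$ such that:
\begin{enumerate}[label=(H\arabic*)]
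\item $\pi[\fm_{K_1}^2]\cong\tD(\rhobar)^{\oplus r}$ as representations of $\GL_2(\OK)$ (\cite{BHHMS1}, \cite{HW22}, \cite{Wang1});
\item $\gr(\pi^\vee)\cong N(\rhobar)^{\oplus r}$ as graded modules over the graded Iwasawa algebra of $I_1$, compatibly with the finite torus (\cite{BHHMS4}).
\end{enumerate}
Here $\tD(\rhobar)$ is a finite-dimensional thickening of $D_0(\rhobar)$ and $N(\rhobar)$ is an explicit monomial module (see \S\ref{sec:prelim}). When $r=1$, Dotto and Le \cite{DL21} used patching and deformation rings to prove that $\cD(\pi)$ depends only on $\rhobar$. We denote this diagram by $\cD(\rhobar)$. Some of its constants were predicted in \cite{Bre11}, and many have been computed in \cite{BD14}, \cite{Hu16}, \cite{DL21} and \cite{Wang4}.

Properties (H1) and (H2) concern only the restriction of $\pi$ to $\GL_2(\OK)$, and they involve $\rhobar$ only through $W(\rhobar)$. In this article we prove that they nevertheless force the diagram to come from a Galois representation.

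\medskip

Let $\cX$ be the set of isomorphism classes of representations $\rhobar'$ as in \eqref{eq:rho} with the same $r_j$, the same Serre weights and the same determinant as $\rhobar$. It is a single point if $\rhobar$ is irreducible.

\begin{theorem}\label{thm:main}
Let $\pi$ be any smooth representation of $\GL_2(K)$ over $\FF$ satisfying \textup{(H1)} and \textup{(H2)} with $r=1$.
\begin{enumerate}
\item If $\rhobar$ is irreducible or non-split, then $\cD(\pi)\cong\cD(\rhobar')$ for a unique $\rhobar'\in\cX$.
\item If $\rhobar$ is split, then each of the $f+1$ indecomposable summands of $\cD(\pi)$ is isomorphic to the corresponding summand of $\cD(\rhobar')$ for a unique $\rhobar'\in\cX$.
\end{enumerate}
\end{theorem}

Thus in case (i) the map $\rhobar'\mapsto\cD(\rhobar')$ is a bijection from $\cX$ onto the set of diagrams of representations satisfying (H1) and (H2) with $r=1$. This is a mod $p$ Langlands correspondence at the level of diagrams, whose image is described in purely representation-theoretic terms. In case (ii), $\rhobar'$ has to be allowed to depend on the summand, because the principal series summands of $\pi$ can be varied independently.

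There is a version for every multiplicity. We will identify $\cX$ with a torus $\Hom(\Omega,\FF\x)$, where $\Omega$ is an explicit lattice, and define the twist $\cD\otimes\theta$ of a Diamond diagram by a representation $\theta$ of $\Omega$.

\begin{theorem}\label{thm:mult}
Suppose that $\rhobar$ is not split and that $\pi$ satisfies \textup{(H1)} and \textup{(H2)} for some $r\geq1$. Then $\cD(\pi)\cong\cD(\rhobar)\otimes\theta$ for an $r$-dimensional representation $\theta$ of $\Omega$, unique up to isomorphism. In particular, $\cD(\pi)$ is a successive extension of diagrams $\cD(\rhobar')$ with $\rhobar'\in\cX$, and $\cD(\pi)\cong\cD(\rhobar)^{\oplus r}$ if $\rhobar$ is irreducible. If $\rhobar$ is split, the same holds summand by summand.
\end{theorem}

A priori, a Diamond diagram of multiplicity $r$ is an $r$-dimensional representation of a free group whose rank grows exponentially with $f$. The theorem replaces it by a sheaf of finite length on the space $\cX$ of Galois representations.

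We also obtain a local form of the local-global compatibility theorems of \cite{BHHMS3}, \cite{Wang3} and \cite{Wang4}. Let $D_A$ and $D_A^\otimes$ be the functors to \'etale $(\varphi,\OK\x)$-modules defined in \cite{BHHMS2} and \cite{BHHMS3}.

\begin{corollary}\label{cor:DA}
In the situation of Theorem \ref{thm:main}\textup{(i)}, we have $D_A(\pi)\cong D_A^{\otimes}(\rhobar'^{\vee}(1))$.
\end{corollary}

We do not prove that $\pi$ is determined by its diagram, so the locality question for $\pi$ itself, studied in \cite{BHHKMSS}, is not settled here. We also do not know whether (H2) can be omitted.

\medskip

We now explain where the obstruction comes from. The Iwasawa algebra of $I_1$ contains elements $Y_j$, $Z_j$ and $T_j$ for $j\in\ZZ/f\ZZ$, coming from the upper unipotent, lower unipotent and diagonal subgroups. The functor $D_A$ is defined by inverting all the $Y_j$. We invert instead $Y_j$ for some indices and $Z_j$ for the others. By (H2), this does not kill $\pi^\vee$.

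The $T_j$ act by zero on $\gr(\pi^\vee)$, but they satisfy $[T_{j+1},Y_{j+1}]\equiv2Y_j^p$, a relation which is invisible in the graded algebra. When $Y_j$ and $Z_{j+1}$ are inverted, this relation forces the leading term of $T_{j+1}$ to have a component which exchanges the generators of $\pi^\vee$ in pairs and has square $-4Y_j^pZ_{j+1}$. This component can be read off from $\pi[\fm_{K_1}^2]$, so by (H1) it does not depend on $\pi$. When $Z_j$ and $Y_{j+1}$ are inverted we get the conjugate statement under $\Pi$, in which the constants of the diagram appear. Both situations occur in the same localization, and the $T_j$ commute with each other. This gives quadratic equations among the constants (Theorem \ref{thm:flat}), which we solve completely (Theorem \ref{thm:local}).

These two theorems are local and need only $4$-genericity. Global results are used at the very end, to see that each solution is some $\cD(\rhobar')$.

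Our localizations are modelled on the one in \cite[\S3.1]{BHHMS2}. The identity $T_{j+1}^2+4Y_j^pZ_{j+1}=0$ behind the argument is a Casimir relation. Symbols of Casimir operators are used in \cite{Sor26} for Banach representations with an infinitesimal character, whereas here the relation is derived in characteristic $p$. The combinatorial argument is of the kind familiar for height functions of tilings \cite{Thu90}.

\subsection*{Organization of the article}

Section \ref{sec:prelim} sets up coordinates on Diamond diagrams and on the Iwasawa algebra. In \S\ref{sec:micro} we introduce the mixed microlocalizations and a valuation on them. The quadratic equations are proved in \S\ref{sec:relations} and solved in \S\ref{sec:solve}. In \S\ref{sec:main} we deduce the results stated above.

\subsection*{Notation}

We fix an embedding $\FF_q\hookrightarrow\FF$ and write $[a]$ for the Teichm\"uller lift of $a\in\FF_q$. Indices lie in $\cJ=\ZZ/f\ZZ$. We write $\e_j$ for the standard basis of $\ZZ^f$, $\langle\,,\rangle$ for the standard pairing, and $\un{1}=(1,\ldots,1)$. Let $H=\smat{[\FF_q\x]&0\\0&[\FF_q\x]}$ and let $\mathcal{Z}$ be the center of $I_1$. We put $\Lambda=\FF[\![I_1/\mathcal{Z}]\!]$, with maximal ideal $\fm$, and $\gr$ refers to the $\fm$-adic filtration. The maximal ideal of $\FF[\![K_1/\mathcal{Z}]\!]$ is $\fm_{K_1}$. Finally, $\Jr\subseteq\cJ$ is the subset attached to $\rhobar$ in \cite{Bre14}. We have $|W(\rhobar)|=2^{|\Jr|}$, and $\Jr=\cJ$ exactly when $\rhobar$ is semisimple.

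\section{Preliminaries}\label{sec:prelim}

Until \S\ref{sec:main} we only assume that $\rhobar$ is $4$-generic.

\subsection{The characters of a Diamond diagram}

Put $\eta_j=1$ for all $j$, except that $\eta_0=-1$ if $\rhobar$ is irreducible. For $h\in\ZZ^f$ put $(\partial h)_j=h_j-\eta_jh_{j-1}$. Let $R_j=r_j+(1+\eta_j)/2$, so that $5\leq R_j\leq p-6$. For $\un{n}\in\ZZ^f$ define $o(\un{n})\in\ZZ^f$ by
\[
o(\un{n})_j=pn_j-n_{j-1}+\begin{cases}R_j&\text{if $n_j$ is even}\\p-1-R_j&\text{if $n_j$ is odd.}\end{cases}
\]
Increasing $n_j$ by $1$ increases $o(\un{n})_j$ by an amount between $11$ and $2p-11$, decreases $o(\un{n})_{j+1}$ by $1$, and changes nothing else.

Let $\tP$ be the set of $\mu\in\un{r}+2\ZZ^f$ of the form
\[
\mu=o(\un{n})+\un{u},\qquad\un{u}\in\{-1,0,1\}^f,\qquad u_j\neq(-1)^{n_j}\ \text{ for }j\notin\Jr.
\]
If $\un{n}\neq\un{n}'$ and $|n_j-n'_j|$ is maximal, then $|o(\un{n})_j-o(\un{n}')_j|\geq10$. Hence $\un{n}=\un{n}(\mu)$ and $\un{u}=\un{u}(\mu)$ are determined by $\mu$. We put $\eps(\mu)_j=(-1)^{n_j}$. The parity condition on $\mu$ says that
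\begin{equation}\label{eq:parity}
u_j(\mu)=0\iff(\partial\eps(\mu))_j\neq0.
\end{equation}
Since $o(-\un{1}-\un{n})=-o(\un{n})$, the set $\tP$ is stable under $\mu\mapsto-\mu$, which changes the signs of $\eps$ and $\un{u}$. It is also stable under the lattice $L$ spanned by the vectors $2(p\e_j-\e_{j+1})$, because adding such a vector replaces $\un{n}$ by $\un{n}+2\e_j$. We put $\cP=\tP/L$.

For $\mu\in\un{r}+2\ZZ^f$, let $\chi_\mu$ be the character of $H$ given by
\[
\smat{[a]&0\\0&[d]}\mapsto a^{\sum_jp^j(r_j+\mu_j)/2}\,d^{\sum_jp^j(r_j-\mu_j)/2}.
\]
We have $\chi_\mu=\chi_\nu$ if and only if $\mu-\nu\in L$. By \cite[\S4]{Bre14}, the characters occurring in $D_0(\rhobar)^{I_1}$ are the $\chi_\mu$ for $\mu\in\cP$, each with multiplicity one. The tuple $\lambda$ used there is $\lambda_j=\mu_j-pn_j+n_{j-1}$.

Define $b(\mu)\in\{\pm1\}^{\Jr}$ by $b(\mu)_j=\eps(\mu)_j$ if $u_j(\mu)=1$, and $b(\mu)_j=-\eps(\mu)_j$ otherwise. By \eqref{eq:parity},
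\begin{equation}\label{eq:b}
b(-\mu)=b(\mu)+\partial\eps(\mu)\quad\text{on }\Jr.
\end{equation}
Moreover, $\mu\mapsto(b(\mu),\eps(\mu))$ is a bijection from $\cP$ onto the set of pairs $(b,\eps)\in\{\pm1\}^{\Jr}\times\{\pm1\}^f$ such that $b_j+(\partial\eps)_j=\pm1$ for all $j\in\Jr$.

\begin{definition}
Two elements $\mu,\nu\in\cP$ are \emph{$m$-linked} if $b(\mu)=b(\nu)$ and $\eps(\mu),\eps(\nu)$ differ exactly at the index $m$. A \emph{square} is a quadruple $(\mu_{00},\mu_{10},\mu_{01},\mu_{11})$ in $\cP$ for which there are indices $i\neq j$ such that, for $k=0,1$, the elements $\mu_{0k},\mu_{1k}$ are $i$-linked and the elements $-\mu_{k0},-\mu_{k1}$ are $j$-linked.
\end{definition}

For $s\in\{\pm1\}^f$, we call $\mu$ \emph{$s$-extremal} if $u_j(\mu)\neq-s_j$ for all $j\in\Jr$. For each $\un{n}$ there is exactly one $s$-extremal $\mu\in\tP$ with $\un{n}(\mu)=\un{n}$. We denote it by $\mu_s(\un{n})$.

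\begin{lemma}\label{lem:extremal}
Two $m$-linked elements are both $s$-extremal for some $s$ with $(s_m,s_{m+1})=(1,-1)$. The four elements of a square are all $s$-extremal for some $s$ with $(s_i,s_{i+1})=(1,-1)$ and $(s_j,s_{j+1})=(-1,1)$.
\end{lemma}

\begin{proof}
Let $\mu,\nu$ be $m$-linked and let $l\in\Jr$. If $l\neq m,m+1$, then $u_l(\mu)=u_l(\nu)$. If $l\in\{m,m+1\}$, then by \eqref{eq:parity} exactly one of the two, say $\mu$, has $u_l=0$. Then $u_l(\nu)=b(\nu)_l\,\eps(\nu)_l=-\eps(\mu)_l\,\eps(\nu)_l$, which is $1$ for $l=m$ and $-1$ for $l=m+1$. This proves the first assertion.

For a square, the prescribed values of $s$ are compatible because $i\neq j$. By what precedes, all four elements satisfy the required condition at $i,i+1,j,j+1$, and they have the same $u_l$ at every other $l\in\Jr$.
\end{proof}

\subsection{The Iwasawa algebra}

Put $n(x)=\smat{1&x\\0&1}$ and $\tau(a)=\smat{\exp(p[a])&0\\0&\exp(-p[a])}$, and define
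\[
Y_j=\sum_{a\in\FF_q\x}a^{-p^j}n([a]),\qquad Z_j=\Pi Y_j\Pi\inv,\qquad T_j=-\sum_{a\in\FF_q\x}a^{-p^j}\tau(a).
\]
The $T_j$ commute with each other, and $\Pi T_j\Pi\inv=-T_j$. We give $Y_j,Z_j,T_j$ the \emph{degrees} $1,1,2$. By \cite[\S5.3]{BHHMS1}, $\gr\Lambda$ is the enveloping algebra of a sum of $f$ Heisenberg Lie algebras, with basis the symbols $y_j,z_j,h_j$ of these elements and with the $h_j$ central. In particular, the ordered monomials in the $Y_j,Z_j,T_j$ form a topological basis of $\Lambda$.

\begin{lemma}\label{lem:engel}
We have $[Y_l,Z_m]\equiv\delta_{lm}T_l$ modulo $\fm^3$, and
\[
[T_l,Y_m]\equiv2\delta_{lm}Y_{m-1}^p\pmod{\fm^{p+1}}.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak{n}$ be the maximal ideal of $\FF[\![n(\OK)]\!]$. By additivity, $n(x)\equiv1-\sum_j\overline{x}^{p^j}Y_j$ modulo $\mathfrak{n}^2$, and $\tau(a)\equiv1+\sum_ja^{p^j}T_j$ modulo $\fm^3$. The group commutator of $n([a])$ and $\Pi n([b])\Pi\inv$ equals $\tau(ab)$ up to $p$-th powers. This gives the first congruence.

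Taking $p$-th powers gives $n(px)\equiv1-\sum_j\overline{x}^{p^{j+1}}Y_j^p$ modulo $\mathfrak{n}^{2p}$. We have $\tau(a)n([b])\tau(a)\inv=n([b])n(px)$ with $\overline{x}=2ab$. Hence $\tau(a)Y_m\tau(a)\inv\equiv Y_m+2a^{p^m}Y_{m-1}^p$ modulo $\mathfrak{n}^{p+1}$. Multiply on the right by $-a^{-p^l}\tau(a)$ and sum over $a$ to get the second congruence.
\end{proof}

We say that a vector in the dual of a representation has \emph{weight} $\mu$ if $H$ acts on it by $\chi_{-\mu}\inv$. This depends only on $\mu$ modulo $L$. We put $\wt Y_j=2\e_j$, $\wt Z_j=-2\e_j$ and $\wt T_j=0$, and extend $\wt$ additively to words. A word $X$ sends weight $\mu$ to weight $\mu+\wt X$, and $\Pi$ sends weight $\mu$ to weight $-\mu$.

\subsection{The hypotheses}

The representation $\tD=\tD(\rhobar)$ is the largest representation of $\GL_2(\OK)/\mathcal{Z}$ killed by $\fm_{K_1}^2$ which has socle $\bigoplus_{\sigma\in W(\rhobar)}\sigma$ and contains each $\sigma\in W(\rhobar)$ only once \cite[Prop.~4.3]{HW22}. It is a direct sum of $|W(\rhobar)|$ representations with irreducible socle, which we call its \emph{summands}, and $\tD^{K_1}=D_0(\rhobar)$. We fix once and for all vectors $\overline{x}_\mu\in\tD^\vee$ of weight $\mu$, for $\mu\in\cP$, which lift a basis of $\tD^\vee/\fm\tD^\vee$ and each of which lies in one summand.

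The module in (H2) is
\[
N(\rhobar)=\bigoplus_{\mu\in\cP}\FF[y_j,z_j:j\in\cJ]/\mathfrak{a}_\mu,
\]
where the $h_j$ act by zero and the generator of the $\mu$-th term has degree $0$ and weight $\mu$. The ideal $\mathfrak{a}_\mu$ is generated by all the $y_jz_j$, the $z_j$ with $j\in\Jr$ and $u_j(\mu)=1$, and the $y_j$ with $j\in\Jr$ and $u_j(\mu)=-1$ \cite[Def.~3.57]{BHHMS2}.

Let $V=\FF^r$. A \emph{Diamond diagram of multiplicity $r$} is an action of $\Pi$ on $D_0(\rhobar)^{I_1}\otimes V^\vee$, compatible with that of $H$ and with $\Pi^2=1$. Dually, it is a family of \emph{constants} $c_\mu\in\GL(V)$ with $c_{-\mu}=c_\mu\inv$, defined by
\[
\Pi(\overline{x}_\mu\otimes\xi)=\overline{x}_{-\mu}\otimes c_\mu\xi\quad\text{in }(\tD^\vee/\fm\tD^\vee)\otimes V.
\]

In \S\S\ref{sec:micro}--\ref{sec:solve} we fix $\pi$ satisfying (H1) and (H2), put $M=\pi^\vee$, and identify $M/\fm_{K_1}^2M$ with $\tD^\vee\otimes V$. We lift $\xi\mapsto\overline{x}_\mu\otimes\xi$ to a linear map $x_\mu:V\to M$ of weight $\mu$. We treat the $x_\mu$ as elements of $M$, writing coefficients in $\End(V)$ on the right. Thus $\Pi x_\mu\equiv x_{-\mu}c_\mu$ modulo $\fm M$.

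A \emph{basic monomial} is an expression $X_0\cdots X_{f-1}x_\nu$, where each $X_j$ is a power of $Y_j$ or of $Z_j$ and the symbol of $X_0\cdots X_{f-1}$ is not in $\mathfrak{a}_\nu$. By (H2), the basic monomials of degree $\geq k$ form a topological basis of $\fm^kM$. If $Xx_\nu$ is basic, then
\begin{equation}\label{eq:basic}
X\neq1\ \text{ and }\ \nu+\wt X\in\tP\quad\Longrightarrow\quad\un{n}(\nu+\wt X)\neq\un{n}(\nu).
\end{equation}
Indeed, two elements of $\tP$ with the same $\un{n}$ differ only at indices $j\in\Jr$ with $u_j=\pm1$, and at such an index $X$ can only move $\nu_j$ away from $o(\un{n})_j$.

\section{Mixed microlocalizations}\label{sec:micro}

We fix $s\in\{\pm1\}^f$ and say extremal for $s$-extremal. The aim of this section is to define the leading term of $T_l$ on a localization of $M$; see \eqref{eq:T}.

Put $(Q_j,P_j)=(Y_j,Z_j)$ if $s_j=1$, and $(Q_j,P_j)=(Z_j,Y_j)$ if $s_j=-1$. The symbols of the $Q_j^p$ are central in $\gr\Lambda$, so we can microlocalize at them (\cite[Ch.~IV]{LvO96}; see \cite[\S3.1.1]{BHHMS2} for $s=\un{1}$). This gives a complete filtered $\Lambda$-module $M_s$ on which the $Q_j$ are invertible, and a map $M\to M_s$ which identifies $\gr M_s$ with the corresponding localization of $\gr M$. By (H2), the \emph{normal words}
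\[
Q^{\un{k}}x_\mu=Q_0^{k_0}\cdots Q_{f-1}^{k_{f-1}}x_\mu\qquad(\un{k}\in\ZZ^f,\ \mu\in\cP\text{ extremal})
\]
form a topological basis of $M_s$.

Let $\Phi:\ZZ^f\to\mathbb{Q}$ be the linear form with $\Phi(p\e_j-\e_{j+1})=s_j$ for all $j$. For a word $X$ in the letters $Q_j^{\pm1},P_j,T_j$, let $\#X$ be the number of its letters of the form $P_j$ or $T_j$. We define \emph{valuations} by
\[
v(X)=\Phi(\wt X)+\#X,\qquad v_0(\mu)=\Phi(\mu)-\langle s,\un{n}(\mu)\rangle,
\]
and we put $v(Xx_\mu)=v(X)+v_0(\mu)$ if $\mu$ is extremal, and $v(Xx_\mu)=v(X)+v_0(\mu)+1$ otherwise. Note that $v_0(\mu)$ depends only on $\mu$ modulo $L$. A word is \emph{positive} if it contains no letter $Q_j\inv$.

\begin{lemma}\label{lem:estimate}
Let $X$ be a positive word with $\wt X=o(\un{n})-o(\un{n}')+\alpha$, where $|\alpha_l|\leq2$ for all $l$. Put $t_l=s_l(n_l-n'_l)$. If some $t_l$ is negative, then $\sum_lt_l+\#X\geq3$.
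\end{lemma}

\begin{proof}
Let $t^+$ and $t^-$ be the sums of the $|t_l|$ over the positive and the negative $t_l$. If $t_l<0$, then
\[
s_l(\wt X)_l\leq-11|t_l|+|t_{l-1}|+2\leq-9|t_l|+|t_{l-1}|,
\]
so $P_l$ occurs at least $(9|t_l|-|t_{l-1}|)/2$ times in $X$. Hence $2\#X\geq8t^--t^+$, and $\sum_lt_l+\#X\geq t^+/2+3t^-\geq3$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $X,X'$ be distinct letters among the $Q_j,P_j,T_j$. Then $[X,X']$ is a convergent sum of positive words of valuation $\geq v(XX')$. Up to words of valuation $\geq v(XX')+1$, we have
\[
[Q_l,Q_m]\equiv0,\qquad[T_l,Q_m]\equiv0,\qquad[P_l,Q_m]\equiv-s_l\delta_{lm}T_l,
\]
and, if $(s_m,s_{m+1})=(1,-1)$, also $[T_l,Y_{m+1}]\equiv2\delta_{l,m+1}Y_m^p$.
\end{lemma}

\begin{proof}
Put $\alpha=\wt(XX')$ and expand $[X,X']$ in ordered monomials $X''$. By $H$-equivariance, each of them satisfies $\wt X''=\alpha+o(\un{n})-o(\un{0})$ for some $\un{n}\in2\ZZ^f$. Then
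\[
v(X'')=\Phi(\alpha)+\langle s,\un{n}\rangle+\#X'',\qquad\deg X''=\tfrac12\langle s,\wt X''\rangle+2\#X''.
\]
If $\un{n}=\un{0}$, we get $v(X'')-v(XX')=\frac12(\deg X''-\deg XX')\geq0$. If $\un{n}\neq\un{0}$, Lemma \ref{lem:estimate} gives $v(X'')\geq\Phi(\alpha)+2$, with equality only if $\un{n}=2s_k\e_k$ for some $k$ and $\#X''=0$. Since $\#(XX')\leq2$, the first assertion follows.

If $\#(XX')\leq1$, the terms of valuation $v(XX')$ are therefore those of degree $\deg XX'$, and they are given by the commutator in $\gr\Lambda$. In the last formula $Y_{m+1}=P_{m+1}$, and the terms of valuation $v(XX')$ have degree $3$ or $p-1-s_ks_{k+1}\leq p$. So they are given by Lemma \ref{lem:engel}.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\mu\in\tP$ and $\un{n}=\un{n}(\mu)$.
\begin{enumerate}
\item Every element of $\fm M$ of weight $\mu$ is a convergent sum of basic monomials $Xx_\nu$ with $\nu+\wt X=\mu$ and $\un{n}(\nu)\neq\un{n}$.
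\item Every positive word $Xx_\nu$ with $\nu+\wt X=\mu$ and $\un{n}(\nu)\neq\un{n}$ has valuation in $v_0(\mu)+\ZZ_{\geq1}$. If the valuation is $v_0(\mu)+1$, then $\#X=0$ and $\nu=\mu_s(\un{n}-s_m\e_m)$ for some $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:basic}, after choosing the appropriate lift $\nu\in\tP$ for each monomial. In (ii), the valuation is $v_0(\mu)+\langle s,\un{n}-\un{n}(\nu)\rangle+\#X$, increased by $1$ if $\nu$ is not extremal. Now apply Lemma \ref{lem:estimate} with $\un{n}'=\un{n}(\nu)$.
\end{proof}

Let $M_s^{\geq t}$ be the closed span of the normal words of valuation $\geq t$.

\begin{proposition}\label{prop:rewrite}
Every word $w=Xx_\mu$ lies in $M_s^{\geq v(w)}$. Consequently $XM_s^{\geq t}\subseteq M_s^{\geq t+v(X)}$ for every word $X$.
\end{proposition}

\begin{proof}
Let $E$ be the closed span of the words of valuation $\geq v(w)$ and degree $>\deg w$. We claim that $w$ is congruent modulo $E$ either to $0$ or to a normal word of valuation $v(w)$. The proposition follows by iterating the claim, since $M_s^{\geq v(w)}$ is closed.

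Suppose that $\mu$ is not extremal, and choose $l\in\Jr$ with $u_l(\mu)=-s_l$. Then $Q_lx_\mu\in\fm^2M$. This word has weight $\mu'=\mu+2s_l\e_l\in\tP$ and valuation $v_0(\mu')+1$. By Lemma \ref{lem:tail}, $w=XQ_l\inv\cdot Q_lx_\mu$ lies in $E$.

Suppose that $\mu$ is extremal. The words $T_lx_\mu$ and $Q_lP_lx_\mu$ lie in $\fm^3M$ and have weight $\mu$ and valuation $v_0(\mu)+1$. By Lemma \ref{lem:tail} again, a word with the same degree and valuation as $w$ lies in $E$ if it ends in $T_lx_\mu$ or in $P_lx_\mu$. By Lemma \ref{lem:comm} and the identity $[X',Q\inv]=-Q\inv[X',Q]Q\inv$, modulo $E$ we may reorder the letters of $w$ according to the relations of $\gr\Lambda$. Moving the letters $P_l$ and $T_l$ to the right proves the claim.
\end{proof}

From now on, a congruence between expressions of valuation $t$ is meant modulo $M_s^{\geq t+1}$. Fix an extremal $\mu\in\tP$. The normal words of weight $\mu$ are
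\[
w_{\un{n}}=Q^{\un{k}}x_{\mu_s(\un{n})}\quad\text{with }\wt Q^{\un{k}}=\mu-\mu_s(\un{n}),\qquad\un{n}\in\ZZ^f.
\]
Lemma \ref{lem:tail} describes the leading terms of $T_lx_{\mu_s(\un{n})}$, and $T_l$ commutes with the $Q_j$ to leading order. Hence
\begin{equation}\label{eq:T}
T_lw_{\un{n}}\equiv\sum_{m\in\cJ}w_{\un{n}-s_m\e_m}\,\A^s_{l,m}(\un{n}),\qquad\A^s_{l,m}(\un{n})\in\End(V).
\end{equation}
Here $\A^s_{l,m}(\un{n})$ is the coefficient of the basic monomial $Q^{\un{k}}x_{\mu_s(\un{n}-s_m\e_m)}$ with $\wt Q^{\un{k}}=\mu_s(\un{n})-\mu_s(\un{n}-s_m\e_m)$ in the expansion of $T_lx_{\mu_s(\un{n})}$ in $M$, and is zero if there is no such monomial. It depends only on $\un{n}$ modulo $2$. By Lemmas \ref{lem:comm} and \ref{lem:tail}, the operator $Q_lP_l$ also has an expansion of the shape \eqref{eq:T}, but with coefficients that need not be periodic in $\un{n}$.

The $\A^s_{l,m}(\un{n})$ do not change if the $x_\nu$ are modified by elements of $\fm M$ of the same weight. Indeed, such a modification lies in $M_s^{\geq v_0(\nu)+1}$ by Lemma \ref{lem:tail}, so it affects neither side of \eqref{eq:T}.

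\section{The relations between the constants}\label{sec:relations}

In this section we compute the $\A^s_{l,m}$ when $s_m\neq s_{m+1}$, and deduce Theorem \ref{thm:flat}.

Suppose first that $(s_m,s_{m+1})=(1,-1)$. Let $\mu=\mu_s(\un{n})$ and $\nu=\mu_s(\un{n}-\e_m)$. The difference $\mu-\nu$ is supported on $\{m,m+1\}$. Its $m$-th coordinate is $2a$ with $0<a<p$, and its $(m+1)$-th coordinate is $-1+u_{m+1}(\mu)-u_{m+1}(\nu)$. By \eqref{eq:parity} the latter is $0$ or $-2$, and the two values are exchanged when $\un{n}$ is replaced by $\un{n}-\e_m$. We call $\un{n}$ \emph{pure} if $\mu-\nu=2a\e_m$.

\begin{lemma}\label{lem:K1}
Suppose that $\un{n}$ is pure, and let $\lambda:M_s\to V$ be the coefficient of the normal word $Y_m^ax_\nu$. Then $\lambda$ vanishes on the image of $\fm_{K_1}^2M$.
\end{lemma}

\begin{proof}
The ideal $\fm_{K_1}$ is generated by the $Y_l^p,Z_l,T_l$. So $\fm_{K_1}^2M$ is topologically spanned by the positive words $w=X_1X_2Xx_{\nu'}$, where $X_1,X_2$ are among these generators. The word $Y_m^ax_\nu$ has weight $\mu$ and valuation $v_0(\mu)+1$. We may therefore assume that $\nu'+\wt(X_1X_2X)=\mu$ and $v(w)\leq v_0(\mu)+1$.

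\medskip\noindent\textbf{Case 1.} $\un{n}(\nu')\neq\un{n}$. By Lemma \ref{lem:tail}(ii), $\nu'$ is extremal and $w$ involves only letters $Q_l$. So $w$ is congruent to the normal word with the same letters. This is not $Y_m^ax_\nu$, since $w$ contains $X_1$ and $a<p$. Hence $\lambda(w)=0$. Note that $X_2$ was not used.

\medskip\noindent\textbf{Case 2.} $\un{n}(\nu')=\un{n}$ and $\nu'$ is extremal. Then $\nu'=\mu$, so $X_1X_2X$ has weight $0$ and $\#(X_1X_2X)\leq1$. The only such non-empty words are $T_l$, $Y_lZ_l$ and $Z_lY_l$, and none has the required form.

\medskip\noindent\textbf{Case 3.} $\un{n}(\nu')=\un{n}$ and $\nu'$ is not extremal. Then $\#(X_1X_2X)=0$, so $X_1X_2X$ is the product, in some order, of the $Q_l$ with $\nu'_l\neq\mu_l$. Let $Q_l$ be its last letter and expand $Q_lx_{\nu'}$ by Lemma \ref{lem:tail}(i). This writes $w$ as a convergent sum of words beginning with $X_1$, each of which has valuation $>v_0(\mu)+1$ or is covered by Case 1.
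\end{proof}

\begin{proposition}\label{prop:kappa}
Let $(s_m,s_{m+1})=(1,-1)$, $\mu=\mu_s(\un{n})$ and $\nu=\mu_s(\un{n}-\e_m)$. Then
\[
\A^s_{l,m}(\un{n})=\delta_{l,m+1}\,\kappa(\mu,\nu),
\]
where $\kappa(\mu,\nu)\in\FF\x$ depends only on $\mu,\nu\in\cP$ and on $\tD$ with its chosen generators. We have $\kappa(\mu,\nu)\kappa(\nu,\mu)=-4$, and $\overline{x}_\mu,\overline{x}_\nu$ lie in the same summand of $\tD^\vee$.
\end{proposition}

\begin{proof}
We may assume that $\un{n}$ is pure, provided that we treat $\un{n}$ and $\un{n}-\e_m$ together. Put $w_i=w_{\un{n}-i\e_m}$, so that
\[
w_0=x_\mu,\qquad w_1=Y_m^ax_\nu,\qquad w_{i+2}\equiv Y_m^pZ_{m+1}w_i.
\]
Let $S=Z_{m+1}Y_{m+1}=Q_{m+1}P_{m+1}$. Let $a_i^l$ and $b_i$ be the coefficients of $w_{i+1}$ in $T_lw_i$ and in $Sw_i$. Then $a^l_i=\A^s_{l,m}(\un{n}-i\e_m)$ and $a_2^l=a_0^l$. Lemma \ref{lem:comm} gives $S\,Y_m^pZ_{m+1}\equiv Y_m^pZ_{m+1}(S+T_{m+1})$, so that
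\begin{equation}\label{eq:b2}
b_2=b_0+a_0^{m+1}.
\end{equation}

We first show that $a_0^l$ and $b_0$ are scalars. In $\tD^\vee$, write $T_l\overline{x}_\mu$ as a linear combination of basic monomials $X\overline{x}_{\nu'}$ of weight $\mu$, all in the summand containing $\overline{x}_\mu$. The same identity holds for the $x_{\nu'}$ modulo $\fm_{K_1}^2M$. Apply $\lambda$ and use Lemmas \ref{lem:K1} and \ref{lem:tail}. We find that $a_0^l$ is the coefficient of $Y_m^a\overline{x}_\nu$ in this combination. Thus $a_0^l$ is a scalar which is independent of $\pi$ and $s$, and it vanishes unless $\overline{x}_\mu$ and $\overline{x}_\nu$ lie in the same summand. The same argument shows that $b_0$ is a scalar.

By Lemma \ref{lem:comm}, $[T_l,S]\equiv2\delta_{l,m+1}Y_m^pZ_{m+1}$. We apply this to $w_i$ and take the coefficient of $w_{i+2}$, for $i=0,1$. In view of the shape of \eqref{eq:T}, only two steps in the direction $m$ can contribute. Hence
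\[
a_1^lb_0-b_1a_0^l=2\delta_{l,m+1},\qquad a_0^lb_1-b_2a_1^l=2\delta_{l,m+1}.
\]
Adding these and using \eqref{eq:b2}, we obtain $a_0^{m+1}a_1^l=-4\delta_{l,m+1}$. So $a_0^{m+1}\neq0$, $a_1^{m+1}=-4/a_0^{m+1}$, and $a_1^l=0$ for $l\neq m+1$. Finally, $[T_l,T_{m+1}]=0$ gives $a_1^la_0^{m+1}=a_1^{m+1}a_0^l$, whence $a_0^l=0$ for $l\neq m+1$.
\end{proof}

By Lemma \ref{lem:extremal}, this defines $\kappa(\mu,\nu)$ for every linked pair.

\begin{corollary}\label{cor:Z}
Let $(s_m,s_{m+1})=(-1,1)$, $\mu=\mu_s(\un{n})$ and $\nu=\mu_s(\un{n}+\e_m)$. Then
\[
\A^s_{l,m}(\un{n})=-\delta_{l,m+1}\,\kappa(-\mu,-\nu)\,c_\nu\inv c_\mu.
\]
\end{corollary}

\begin{proof}
For $\mu'\in\cP$ put $x'_{-\mu'}=\Pi x_{\mu'}c_{\mu'}\inv$, which is congruent to $x_{-\mu'}$ modulo $\fm M$. Conjugation by $\Pi$ exchanges $Y_j$ and $Z_j$ and sends $T_l$ to $-T_l$. Applying $\Pi$ to the expansion of $T_lx_\mu$ therefore gives the expansion of $T_lx'_{-\mu}$ in terms of the generators $x'$. By the last paragraph of \S\ref{sec:micro}, we get $\A^{-s}_{l,m}(-\un{1}-\un{n})=-c_\nu\,\A^s_{l,m}(\un{n})\,c_\mu\inv$. Now apply Proposition \ref{prop:kappa} to $-s$.
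\end{proof}

\begin{definition}
A Diamond diagram with constants $c_\mu$ is \emph{flat} if, for every square,
\begin{equation}\label{eq:flat}
\kappa(\mu_{00},\mu_{10})\,\kappa(-\mu_{10},-\mu_{11})\;c_{\mu_{11}}\inv c_{\mu_{10}}
=\kappa(\mu_{01},\mu_{11})\,\kappa(-\mu_{00},-\mu_{01})\;c_{\mu_{01}}\inv c_{\mu_{00}}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:flat}
If $\pi$ satisfies \textup{(H1)} and \textup{(H2)}, then $\cD(\pi)$ is flat.
\end{theorem}

\begin{proof}
Given a square, choose $s$ as in Lemma \ref{lem:extremal}. There is $\un{n}$ such that $\mu_{kk'}$ is the class of $\mu_s(\un{n}-k\e_i+k'\e_j)$ for $k,k'\in\{0,1\}$. Compare the coefficients of $w_{\un{n}-\e_i+\e_j}$ in the two sides of
\[
T_{j+1}T_{i+1}w_{\un{n}}=T_{i+1}T_{j+1}w_{\un{n}}.
\]
Since $\A^s_{j+1,i}=\A^s_{i+1,j}=0$ by Proposition \ref{prop:kappa} and Corollary \ref{cor:Z}, formula \eqref{eq:T} gives
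\[
\A^s_{j+1,j}(\un{n}-\e_i)\,\A^s_{i+1,i}(\un{n})=\A^s_{i+1,i}(\un{n}+\e_j)\,\A^s_{j+1,j}(\un{n}).
\]
By the same two results, this is \eqref{eq:flat}.
\end{proof}

\section{Classification of flat diagrams}\label{sec:solve}

We now solve the equations \eqref{eq:flat}. The outcome is Theorem \ref{thm:local}.

A \emph{component} of $\{\pm1\}^{\Jr}$ is the whole set if $\rhobar$ is not split, and one of the $f+1$ level sets of $b\mapsto\sum_jb_j$ if $\rhobar$ is split. In the split case we call the components $\{\un{1}\}$ and $\{-\un{1}\}$ \emph{exceptional}. By \eqref{eq:b}, $b(\mu)$ and $b(-\mu)$ always lie in the same component. Put $\mathcal{H}=2\ZZ^f+\ZZ\un{1}$ and
\[
\Omega=\{a\in\mathcal{H}:(\partial a)_j=0\text{ for all }j\in\Jr\}.
\]
This lattice is $0$ if $\rhobar$ is irreducible, is $\ZZ\un{1}$ if $\rhobar$ is split, and has rank $f-|\Jr|$ otherwise. It is generated by $\Omega\cap\{\pm1\}^f$.

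Fix a component $C$ and an element $b^0\in C$. We define a graph. A \emph{vertex} is an element $h\in\mathcal{H}$ such that $b(h)=b^0+(\partial h)|_{\Jr}$ lies in $\{\pm1\}^{\Jr}$. It is \emph{even} or \emph{odd} according to the parity of its coordinates. Two vertices $h,h'$ are \emph{neighbors} if $h'-h\in\{\pm1\}^f$. In that case we let $\mu(h,h')\in\cP$ be the element with $b=b(h)$ and $\eps=h'-h$. By \eqref{eq:b}, $\mu(h',h)=-\mu(h,h')$.

Solving the equations $(\partial h)_j=b_j-b^0_j$ one index at a time shows that the map $h\mapsto b(h)$ has image $C$. Its fibers are the orbits of $\Omega$. We choose a vertex $h_b$ above each $b\in C$, with $h_{b^0}=\un{0}$. For $\mu\in\cP$ with $b(\mu)\in C$ we put
\[
\varpi(\mu)=h_{b(\mu)}+\eps(\mu)-h_{b(-\mu)}\in\Omega.
\]
Let $\cD$ be a Diamond diagram of multiplicity one with constants $c_\mu$, and let $\theta=(\theta_C)_C$ be a family of representations $\theta_C:\Omega\to\GL(V)$. The \emph{twist} $\cD\otimes\theta$ is the Diamond diagram with constants $c_\mu\theta_C(\varpi(\mu))$, where $C$ is the component of $b(\mu)$.

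\medskip

Let $h\neq h^*$ be vertices of the same parity, and put $\sigma_l=\operatorname{sgn}(h^*_l-h_l)$. An index $l$ is \emph{free} for $(h,h^*)$ if $\sigma_l\neq0$ and $h+2\sigma_l\e_l$ is a vertex.

\begin{lemma}\label{lem:free}
Suppose that $C$ is not exceptional.
\begin{enumerate}
\item There is a free index.
\item If $l\neq l'$ are free, then $h+2\sigma_l\e_l+2\sigma_{l'}\e_{l'}$ is a vertex.
\item Every vertex $h$ has a neighbor $h+\eps$. Given $h^*$, we can choose it with $\eps_l=\sigma_l$ for all free $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=b(h)$ and $\Delta=(h^*-h)/2$. A point $h+2\Delta'$ is a vertex if and only if $b_k(\partial\Delta')_k\in\{0,-1\}$ for all $k\in\Jr$. So an index $l$ with $\sigma_l\neq0$ fails to be free exactly when one of the following holds:
\[
\text{(L)}\quad l\in\Jr\text{ and }b_l\sigma_l=1;\qquad\qquad\text{(R)}\quad l+1\in\Jr\text{ and }b_{l+1}\eta_{l+1}\sigma_l=-1.
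\]

(i). Suppose that no index is free, and take $l$ with $|\Delta_l|$ maximal. If $l$ satisfies (L), then $b_l(\partial\Delta)_l\leq0$ forces $\eta_l\Delta_{l-1}=\Delta_l$. Thus $|\Delta_{l-1}|$ is maximal and $l-1$ does not satisfy (R), so it satisfies (L). Going around $\cJ$, we find that $\Jr=\cJ$, $\partial\Delta=0$ and $b=\sigma$. Then $\rhobar$ is split and $b$ is constant, which was excluded. If $l$ satisfies (R), we argue in the same way in the other direction.

(ii). The only possible problem is at an index $k\in\Jr$ with $\{l,l'\}=\{k-1,k\}$. Freeness would then give $b_k\sigma_k=-b_k\eta_k\sigma_{k-1}=-1$, hence $b_k(\partial\Delta)_k\leq-2$. This is impossible since $h^*$ is a vertex.

(iii). Any $\eps\in\{\pm1\}^f$ with $\eps_k=-b_k$ for $k\in\Jr$ gives a vertex, because $b_k+(\partial\eps)_k=-\eta_k\eps_{k-1}$. If $l\in\Jr$ is free, then $\sigma_l=-b_l$. The other coordinates of $\eps$ can be chosen at will.
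\end{proof}

Call two vertices \emph{close} if they differ by some $\pm2\e_l$. If $C$ is not exceptional, Lemma \ref{lem:free}(i) shows that two vertices of the same parity in a box (a product of intervals) are joined by a chain of close vertices in that box.

\begin{lemma}\label{lem:blocks}
The vectors $\overline{x}_\mu$ and $\overline{x}_\nu$ lie in the same summand of $\tD^\vee$ if and only if $b(\mu)=b(\nu)$.
\end{lemma}

\begin{proof}
The elements $\mu$ with $b(\mu)=b(h)$ are the $\mu(h,h')$, for $h'$ a neighbor of $h$. Close neighbors give linked elements. So the ``if'' part follows from Proposition \ref{prop:kappa} when $C$ is not exceptional. When $C$ is exceptional, the fiber of $b$ is $\{\pm\un{r}\}$ or $\{\pm(\un{r}+2\cdot\un{1})\}$. These are the characters of the two extreme summands of a split Diamond diagram, each of which has irreducible socle \cite[Thm.~15.4]{BP12}. The converse follows because there are $2^{|\Jr|}$ summands and each contains some $\overline{x}_\mu$.
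\end{proof}

Since $D_0(\rhobar)$ is multiplicity free, an automorphism of $D_0(\rhobar)^\vee\otimes V$ is given by one element of $\GL(V)$ for each summand. Hence two families of constants define isomorphic diagrams if and only if they are related by
\begin{equation}\label{eq:gauge}
c'_\mu=g_{b(-\mu)}\inv\,c_\mu\,g_{b(\mu)}\qquad\text{for some }g_b\in\GL(V).
\end{equation}

\begin{theorem}\label{thm:local}
Let $\cD^0$ be a flat Diamond diagram of multiplicity one, and let $\cD$ be a flat Diamond diagram of multiplicity $r$. Then $\cD\cong\cD^0\otimes\theta$ for a family $\theta=(\theta_C)_C$ of $r$-dimensional representations of $\Omega$, each unique up to isomorphism. In particular, if $\rhobar$ is irreducible, there is at most one flat Diamond diagram of multiplicity one up to isomorphism.
\end{theorem}

\begin{proof}
Let $c^0_\mu$ and $c_\mu$ be the constants of $\cD^0$ and $\cD$, and put $\gamma(\mu)=c_\mu/c^0_\mu$. Then $\gamma(-\mu)=\gamma(\mu)\inv$. Dividing the equations \eqref{eq:flat} for the two diagrams gives
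\begin{equation}\label{eq:gamma}
\gamma(\mu_{11})\inv\gamma(\mu_{10})=\gamma(\mu_{01})\inv\gamma(\mu_{00})
\end{equation}
for every square. Fix a component $C$ and write $\gamma(h,h')=\gamma(\mu(h,h'))$. We first construct a function $g$ from the vertices to $\GL(V)$, with $g(\un{0})=1$, such that
\begin{equation}\label{eq:g}
\gamma(h,h')=g(h')\inv g(h)\qquad\text{for all neighbors }h,h'.
\end{equation}
If $C$ is exceptional, the graph is the line $\ZZ\un{1}$ and this is clear. Otherwise we proceed in three steps.

\medskip\noindent\textbf{Step 1.} Let $h$ and $\tilde{h}=h\pm2\e_j$ be even vertices. They have a common neighbor $h'$ by Lemma \ref{lem:free}(iii). We claim that $\psi(h,\tilde{h})=\gamma(\tilde{h},h')\inv\gamma(h,h')$ does not depend on $h'$. The common neighbors are the odd vertices of a box, and they all have the same $j$-th coordinate. So it is enough to compare $h'$ with a common neighbor $\tilde{h}'=h'\pm2\e_i$, where $i\neq j$. In that case $\big(\mu(h,h'),\mu(h,\tilde{h}'),\mu(\tilde{h},h'),\mu(\tilde{h},\tilde{h}')\big)$ is a square, and the claim is \eqref{eq:gamma}.

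\medskip\noindent\textbf{Step 2.} We define $g$ on even vertices by induction on $\sum_l|h_l|$. For $h\neq\un{0}$, choose $l$ free for $(h,\un{0})$, put $\tilde{h}=h+2\sigma_l\e_l$ and set $g(h)=g(\tilde{h})\psi(h,\tilde{h})$. Suppose that $l'$ is another free index. By Lemma \ref{lem:free}(ii), $\hat{h}=\tilde{h}+2\sigma_{l'}\e_{l'}$ is a vertex. By Lemma \ref{lem:free}(iii), the four vertices involved have a common neighbor $h'$. By induction, both choices give $g(h)=g(\hat{h})\gamma(\hat{h},h')\inv\gamma(h,h')$. Hence $g$ is well defined. Of two close even vertices, one is obtained from the other by a step towards $\un{0}$. So $g(h)=g(\tilde{h})\psi(h,\tilde{h})$ holds for all close even vertices $h,\tilde{h}$.

\medskip\noindent\textbf{Step 3.} For $h'$ odd, put $g(h')=g(h)\gamma(h,h')\inv$, where $h$ is any neighbor of $h'$. By Step 2, close neighbors give the same value. The neighbors of $h'$ are the even vertices of a box, so all of them give the same value. This proves \eqref{eq:g}.

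\medskip

Since $\gamma$ is invariant under translation by $a\in\Omega$, \eqref{eq:g} shows that $g(h)g(h+a)\inv$ takes the same value at neighboring vertices. The graph is connected, by Lemma \ref{lem:free} if $C$ is not exceptional. Hence $\theta_C(a)=g(h)g(h+a)\inv$ is independent of $h$, and it follows that $\theta_C$ is a homomorphism. Applying \eqref{eq:g} to the neighbors $h_{b(\mu)}$ and $h_{b(-\mu)}+\varpi(\mu)$, we get
\[
\gamma(\mu)=g(h_{b(-\mu)})\inv\,\theta_C(\varpi(\mu))\,g(h_{b(\mu)}).
\]
By \eqref{eq:gauge}, $\cD\cong\cD^0\otimes\theta$.

For uniqueness, let $\eps\in\Omega\cap\{\pm1\}^f$ and $\mu=\mu(\un{0},\eps)$. The constant of $\cD^0\otimes\theta$ at $\mu$ is $c^0_\mu\theta_C(\eps)$, and a transformation \eqref{eq:gauge} conjugates all these constants by the same element $g_{b^0}$. Since these $\eps$ generate $\Omega$, the diagram determines $\theta_C$ up to isomorphism.
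\end{proof}

\begin{example}
Let $f=2$ and let $\rhobar$ be irreducible. With $b^0=(-1,-1)$ the vertices are $(0,0)$, $(1,1)$, $(0,2)$ and $(-1,1)$, and the graph is a single square. There is one Breuil--Pa\v{s}k\={u}nas parameter, the product of the four constants around the square. Equation \eqref{eq:flat} expresses it in terms of $\tD(\rhobar)$.
\end{example}

\section{The main result}\label{sec:main}

From now on $\rhobar$ is $\max\{12,2f+1\}$-generic. It remains to match the characters of $\Omega$ with Galois representations.

Suppose that $\rhobar$ is reducible. Then $\rhobar'\in\cX$ is an extension of $\operatorname{un}(\xi)\inv$ by $\omega_f^h\operatorname{un}(\xi)$, where $\operatorname{un}(\xi)$ is the unramified character with value $\xi\in\FF\x$ at $p$. Fix an $f$-th root $\beta$ of each $\xi$. The extension is then classified by its Fontaine--Laffaille parameters $(d_j)_{j\in\cJ}$, normalized as in \cite[\S4]{Wang4} and taken up to a common scalar. We have $d_j=0$ exactly for $j\in\Jr$. Define a character of $\Omega$ by
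\[
\theta_{\rhobar'}(a)=\beta^{\sum_ja_j}\prod_{j\notin\Jr}d_j^{-(\partial a)_j/2}.
\]
We have $\theta_{\rhobar'}(\un{1})=\xi$, and $a\mapsto\frac12\partial a$ identifies $\Omega/\ZZ\un{1}$ with the lattice of tuples $(m_j)_{j\notin\Jr}$ of sum zero. Hence $\rhobar'\mapsto\theta_{\rhobar'}$ is a bijection
\begin{equation}\label{eq:torus}
\cX\xrightarrow{\ \sim\ }\Hom(\Omega,\FF\x).
\end{equation}
If $\rhobar$ is irreducible, both sides of \eqref{eq:torus} are a point.

The following proposition collects the global results that we use.

\begin{proposition}\label{prop:global}
\begin{enumerate}
\item For every $\rhobar'\in\cX$ there is a representation $\pi(\rhobar')$ of global origin which satisfies \textup{(H1)} and \textup{(H2)} with $r=1$. Its diagram $\cD(\rhobar')$ depends only on $\rhobar'$.
\item Let $C$ be a component and $\eps\in\Omega\cap\{\pm1\}^f$. There is $\mu\in\cP$ with $b(\mu)\in C$ and $\eps(\mu)=\eps$ such that the constant $c_\mu$ of $\cD(\rhobar')$ equals $\theta_{\rhobar'}(\eps)$ times a factor independent of $\rhobar'\in\cX$.
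\end{enumerate}
\end{proposition}

\begin{proof}
(i). A globalization of minimal level exists by \cite[Cor.~A.3]{GK14} and \cite[\S3.3]{BD14}; see \cite[\S1.1]{BHHMS5}. Property (H1) is \cite[Thm.~1.9]{BHHMS1} and \cite[Thm.~6.3]{Wang1}. Property (H2) is the first theorem of \cite[\S1.2]{BHHMS4}. The last assertion is the main theorem of \cite{DL21}.

(ii). These constants were first computed in \cite{BD14} and \cite{Hu16}. We quote them in the notation of \cite[\S\S4--5]{Wang4}, in which $c_\mu$ is a fixed multiple of the scalar $g_{\chi_\mu}$. Replacing $\mu$ by $-\mu$ if necessary, we may assume that $\eps\neq-\un{1}$.

If $\rhobar$ is not split, take $\chi_\mu=\chi_J$ with $J=\{j:\eps_{j-1}=-1\}$. Then $(J-1)\cap\Jr=J\cap\Jr$. By \cite[Prop.~4.3, Lemma~5.2, Example~5.3]{Wang4}, up to a factor independent of $\rhobar'$ the scalar $g_{\chi_J}$ is
\[
\beta^{f-2|J|}\prod_{j\in(J-1)\setminus\Jr}d_j\prod_{j\in J\setminus\Jr}d_j\inv=\theta_{\rhobar'}(\eps).
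\]
If $\rhobar$ is split, then $\eps=\un{1}$ and we take any $\mu$ with $b(\mu)\in C$ and $\eps(\mu)=\un{1}$. By \cite[Prop.~3.22, \S4.5]{DL21}, $g_{\chi_\mu}$ is the leading term of the element $U_p(\chi_\mu)$, up to a factor depending only on $\rhobar|_{I_K}$. The relevant Kisin matrices are those of \cite[\S4]{Wang4} with $w_j=\mathrm{id}$ for all $j$, and they give the leading term $\beta^f=\theta_{\rhobar'}(\un{1})$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:mult}]
By Proposition \ref{prop:global}(i) and Theorem \ref{thm:flat}, the diagrams $\cD(\rhobar')$ are flat. By Theorem \ref{thm:local}, $\cD(\rhobar')\cong\cD(\rhobar)\otimes\theta'$ for a family of characters $\theta'_C$. If $\eps(\mu)\in\Omega$, then $b(-\mu)=b(\mu)$, so $\varpi(\mu)=\eps(\mu)$ and the scalar $c_\mu$ is invariant under \eqref{eq:gauge}. Proposition \ref{prop:global}(ii) therefore gives
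\begin{equation}\label{eq:twist}
\theta'_C=\theta_{\rhobar'}\,\theta_{\rhobar}\inv\qquad\text{for every component }C.
\end{equation}

Now let $\pi$ satisfy (H1) and (H2). By Theorems \ref{thm:flat} and \ref{thm:local}, $\cD(\pi)\cong\cD(\rhobar)\otimes\theta$, where each $\theta_C$ is unique up to isomorphism. A Diamond diagram is the direct sum of its parts indexed by the components $C$. When $r=1$ these parts are indecomposable, because the graphs of \S\ref{sec:solve} are connected. By \eqref{eq:torus} and \eqref{eq:twist}, the twists by characters of such a part of $\cD(\rhobar)$ are exactly the corresponding parts of the $\cD(\rhobar')$, each obtained once. This proves Theorem \ref{thm:main}. Theorem \ref{thm:mult} follows as well, since a representation of the abelian group $\Omega$ is a successive extension of characters after enlarging $\FF$.
\end{proof}

The proof shows that, if $\rhobar$ is not split, the following conditions on a Diamond diagram of multiplicity one are equivalent:
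\begin{enumerate}
\item it is the diagram of a representation satisfying (H1) and (H2);
\item it satisfies the equations \eqref{eq:flat};
\item it is isomorphic to $\cD(\rhobar')$ for some $\rhobar'\in\cX$.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:DA}]
By (H1) we have $\pi^{K_1}\cong D_0(\rhobar)$. By (H2) and \eqref{eq:basic}, every character of $\pi^{I_1}$ has multiplicity one in $\pi[\fm^3]$. Under these two local hypotheses, $D_A(\pi)$ is computed in \cite[\S3]{BHHMS3} and \cite{Wang2}, and its isomorphism class depends only on $\cD(\pi)$. For non-split $\rhobar$, this last point is \cite[\S5]{Wang3} if $\Jr=\emptyset$, and \cite[\S3, Example~5.1, Lemma~7.1]{Wang4} otherwise. Hence $D_A(\pi)\cong D_A(\pi(\rhobar'))$. The latter is $D_A^\otimes(\rhobar'^\vee(1))$ by \cite[Thm.~3.1.3]{BHHMS3}, \cite[Thm.~1.1]{Wang3} and \cite[Thm.~1.1]{Wang4}.
\end{proof}

\end{document}
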